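\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator\Adm{Adm}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\length{length}
\DeclareMathOperator\defect{def}
\DeclareMathOperator\Ad{Ad}
\def\GL{{\mathrm{GL}}}
\def\Z{{\mathbb Z}}
\def\w{{\mathbf w}}
\def\cO{{\mathcal O}}
\def\tW{{\widetilde W}}
\def\bind{b_{\mu,\mathrm{indec}}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\title{Affine Deligne-Lusztig varieties of type $A$ in arbitrary depth}
\author{Claude}
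\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that affine Deligne-Lusztig varieties for inner forms of $\GL_n$ and their unramified Weil restrictions have a $\GL_2(\Z)$-symmetry. It changes the rank of the group, but preserves nonemptiness, dimension and the number of orbits of top-dimensional components. For all these groups and all cocharacters, we then determine when every Kottwitz-Rapoport stratum has the regular Newton stratification found by Schremmer and Viehmann for quasi-split groups in depth less than 2. This happens if and only if the Hodge-Newton indecomposable classes are totally ordered. The symmetry also exchanges depth with rank, and shows that every Iwahori-level variety for $\GL_d$ has a transform of depth less than 2 for a division algebra.
\end{abstract}

Newton strata in Shimura varieties and in moduli spaces of shtukas are governed by affine Deligne-Lusztig varieties (ADLVs). At hyperspecial level, their nonemptiness, dimension and irreducible components are known. At Iwahori level, the set $B(G)_x$ of $\sigma$-conjugacy classes meeting a double coset $IxI$ may have gaps, and the varieties $X_x(b)$ need not be equidimensional, compare \cite{MV,TV}. One therefore asks for which pairs $(G,\mu)$ the hyperspecial behaviour persists on every Kottwitz-Rapoport stratum.

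\begin{definition*}
Let $[b_x]$ be the generic class of $IxI$. We call $x$ \emph{Newton regular} if $B(G)_x$ is an interval in $B(G)$ and, for each $[b]\in B(G)_x$, the variety $X_x(b)$ is equidimensional of dimension
\[\ell(x)-\langle\nu(b),2\rho\rangle-\length([b],[b_x]).\]
\end{definition*}

G\"ortz, He and Nie \cite{GHN19} characterize the pairs $(G,\mu)$ with the simplest geometry by the condition that no non-basic class is Hodge-Newton indecomposable. Schremmer and Viehmann \cite{SV} introduce the depth of $(G,\mu)$, for which this condition reads depth $\leq1$. For quasi-split groups of type $A$ and depth $<2$, they prove that every $x\in\Adm(\mu)$ is Newton regular \cite[Theorem~B]{SV}. They deduce this from a property (L1BC) of the indecomposable classes, which they verify family by family, partly by computer. They also observe from their classification that these classes are totally ordered \cite[Remark~2.8]{SV}. For non-quasi-split groups they report that their key properties can fail in depth $<2$, and leave the description of these cases open \cite[Section~2.5]{SV}.

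Our first result shows that total ordering is the exact criterion, without any assumption on the depth or on the inner form. Throughout, $G$ is an unramified Weil restriction of an inner form of $\GL_n$.

\begin{alphatheorem}[{Cf.\ Section~\ref{sec:class}}]\label{thmA}
For a non-central dominant cocharacter $\mu$ of $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every $x\in\Adm(\mu)$ is Newton regular.
\item Every Hodge-Newton indecomposable $[b]\in B(G,\mu)$ satisfies (L1BC).
\item The Hodge-Newton indecomposable classes in $B(G,\mu)$ are totally ordered.
\item The polygon of the largest such class $[\bind]$ occurs in the list of Proposition~\ref{prop:list}.
\end{enumerate}
\end{alphatheorem}

On the way we show that a class satisfies (L1BC) if and only if it has at most two distinct slopes. For $\GL_n$ and minuscule $\mu$, the conditions of Theorem~\ref{thmA} are equivalent to depth $<2$, so we obtain the converse of \cite[Theorem~B]{SV} in that case.

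The main tool is a symmetry between ADLVs for different groups. A Newton polygon is a collection of edge vectors in $\Z^2$ with positive first coordinate. If $g\in\GL_2(\Z)$ keeps the first coordinate of each edge vector of $[b]$ positive, then the images form a polygon $g[b]$, usually of a different rank.

\begin{alphatheorem}[{Cf.\ Section~\ref{sec:sym}}]\label{thmB}
Let $x$ be in the Iwahori-Weyl group of $G$, and let $g\in\GL_2(\Z)$ be such that $g[b_x]$ is defined. Then there are an unramified Weil restriction $G'$ of a general linear group and an element $x'$ for $G'$, with $\ell(x')=\ell(x)$, such that the following hold.
\begin{enumerate}[(a)]
\item The map $[b]\mapsto g[b]$ is an isomorphism of posets $B(G)_x\to B(G')_{x'}$.
\item There is a bijection between the pieces of the Deligne-Lusztig reductions of $X_x(b)$ and $X_{x'}(gb)$. Corresponding pieces are iterated fibrations with the same numbers of fibres $\mathbb A^1$ and $\mathbb G_m$, over classical Deligne-Lusztig varieties of the same dimension.
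\item The two varieties have the same dimension, and the same number of orbits of top-dimensional irreducible components under the $\sigma$-centralizer.
\end{enumerate}
\end{alphatheorem}

We call the element $x'$ given by our construction a \emph{transform} of $x$. We do not claim that the two varieties are isomorphic. The matrix exchanging the two coordinates inverts all slopes, and it gives a meaning to the depth: the pair $(\GL_n,\omega_d^\vee)$ has depth $d-d^2/n$, and its strata are governed by $\GL_d$.

\begin{alphatheorem}[{Cf.\ Theorems~\ref{thm:dual} and \ref{thm:univ}}]\label{thmC}
Let $d\geq2$.
\begin{enumerate}[(a)]
\item The Kottwitz-Rapoport strata for $(\GL_n,d\omega_1^\vee)$ without slope $0$ are in bijection with the Ekedahl-Oort strata without slope $0$ for the Weil restriction of degree $n$ of $\GL_d$ and the cocharacter $(\omega_1^\vee,\dotsc,\omega_1^\vee)$. Corresponding strata are transforms of each other. This covers all strata without slope $0$ for $(\GL_n,\omega_d^\vee)$.
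\item Every element for an unramified Weil restriction of $\GL_d$ has a transform in $\Adm(\omega_d^\vee)$ for some $\GL_n$. It also has a transform in $\Adm(\omega_1^\vee)$ for the multiplicative group of a central division algebra.
\end{enumerate}
\end{alphatheorem}

The last pair has depth $<2$ by \cite[Section~2.5]{SV}. So the nonemptiness and dimension problems for non-quasi-split groups in depth $<2$ contain those for all $X_x(b)$ and all $\GL_d$.

The duality in (a) extends to all parahoric levels. It turns a parahoric level for $\GL_n$ into a hyperspecial level for a Weil restriction of $\GL_d$, which gives the following.

\begin{alphatheorem}[{Cf.\ Section~\ref{sec:appl}}]\label{thmD}
Let $G=\GL_n$ and $\mu=(d,0,\dotsc,0)$ with $d\geq1$, and let $[b]\in B(G,\mu)$ have no slope $0$. For every standard parahoric $K$, the variety $X(\mu,b,K)$ is equidimensional of dimension
\[\langle\mu-\nu(b),\rho\rangle-\tfrac12\defect(b).\]
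The number of $J_b(F)$-orbits of irreducible components of $X(\mu,b,I)$ is $n!/(\lambda_1!\dotsm\lambda_d!)$. Here $\lambda_j=\lfloor Q(j)\rfloor-\lfloor Q(j-1)\rfloor$, and $Q$ is the concave polygon from $(0,0)$ to $(d,n)$ whose edge vectors are those of $[b]$ with the coordinates exchanged.
\end{alphatheorem}

The dimension formula for $d=2$ is \cite[Theorem~C(i)]{SV}. The formulas of He-Yu \cite{HY} and Sadhukhan \cite{Sa} concern regular $\mu$.

The idea behind Theorem~\ref{thmB} comes from topology. An affine braid closes up to a link in a thickened torus, and the mapping class group acts on the skein algebra of the torus, which is computed by Morton-Samuelson \cite{MS}. Gorsky-Negu\c t \cite{GN} relate this algebra to the cocenters of affine Hecke algebras. Related uses of curves on a torus appear in work of Galashin-Lam \cite{GL} and Galashin-George \cite{GG}. In equal characteristic, exchanging the Frobenius with the uniformizer is familiar from Anderson's $t$-motives \cite{An}. Our proof is combinatorial and uses none of these results. It relies on the affine Dynkin diagram being a cycle whose orientation is preserved by Frobenius, and we make no claim for unitary groups or other Dynkin types.

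\section{Notation and preliminaries}

We use the standard notation for ADLVs, as in \cite[Section~1]{SV}. The local field $F$, with uniformizer $\varepsilon$, may have any characteristic. In mixed characteristic all varieties are perfect schemes.

\subsection{Affine permutations and polygons}

The Iwahori-Weyl group $\tW_n$ of $\GL_n$ is the group of bijections $x:\Z\to\Z$ with $x(i+n)=x(i)+n$. It acts on $\breve F^n$ by $xe_i=e_{x(i)}$, where $e_{i+n}=\varepsilon e_i$, and $I$ is the stabilizer of the lattices $L_j=\langle e_i\mid i\geq j\rangle$. Let $\tau(i)=i+1$. For $n\geq2$, let $s_i$ be the simple reflection exchanging $i$ and $i+1$. An \emph{inversion} of $x$ is a pair $i<j$ with $x(i)>x(j)$, and $\ell(x)$ counts inversions modulo $n$. The \emph{degree} is the homomorphism $\tW_n\to\Z$ with $\tau\mapsto1$. Put
\[U_x(j,j')=\#\{i<j\mid x(i)\geq j'\}.\]
This number is weakly increasing in $x$ for the Bruhat order \cite[Theorem~8.3.7]{BB}. Admissible and permissible sets agree for $\GL_n$ \cite{HaN}. Hence an element $x$ of degree $\sum\mu_i$ lies in $\Adm(\mu)$ if and only if
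\begin{equation}\label{eq:adm}
U_x(j,j+n\theta)\leq\max_{0\leq N\leq n}(\mu_1+\dots+\mu_N-N\theta)\qquad\text{for all }j,\theta\in\Z.
\end{equation}
In particular, $x$ of degree $d$ lies in $\Adm(d\omega_1^\vee)$ if and only if $x(i)\geq i$ for all $i$, and in $\Adm(\omega_d^\vee)$ if and only if $i\leq x(i)\leq i+n$ for all $i$.

A cycle of $x$ on $\Z/n$ of length $m$, with $x^m(i)=i+cn$, has \emph{vector} $(m,c)$ and \emph{slope} $c/m$. We identify the conjugacy class $\cO$ of $x$ with the multiset of these vectors, and write $\ell(\cO)$ for the minimal length in $\cO$. Arranging the vectors by decreasing slope gives the Newton polygon of $x$.

We identify $[b]\in B(\GL_n)$ with its concave polygon. A \emph{vertex} of a polygon is a break point, so the two endpoints are not vertices. Let $\Delta(b)$ be the convex hull of the polygon. For classes with the same endpoint, $[b]\leq[b']$ means $\Delta(b)\subseteq\Delta(b')$, and then $\length([b],[b'])$ is the number of lattice points in $\Delta(b')\setminus\Delta(b)$. The area of $\Delta(b)$ is $\langle\nu(b),\rho\rangle$.

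An element $x$ is \emph{straight} if $\ell(x)=\langle\nu(x),2\rho\rangle$, or equivalently if $\ell(x^m)=m\ell(x)$ for all $m\geq1$. By \cite[Theorem~3.1]{He16a},
\begin{equation}\label{eq:below}
\text{if $x$ is straight of class $[b]$ and $[b']\leq[b]$, then some $x'\leq x$ is straight of class $[b']$.}
\end{equation}

\subsection{Words}

A \emph{word of class} $(n,k)$ is an expression $\w=\tau^ks_{i_l}\dotsm s_{i_1}$ in $\tW_n$, not necessarily reduced. We put $\ell(\w)=l$. Words are multiplied by concatenating them and moving $\tau$ to the left. A \emph{subword} arises by deleting letters $s_{i_j}$. A word is \emph{minimal} if $\ell(\w)=\ell(\cO)$ for the class $\cO$ of its product. If $z_1,\dotsc,z_{l+1}$ are the factors of $\w$ from left to right, we set
\[X_\w(b)=\{(g_0I,\dotsc,g_{l+1}I)\mid g_{j-1}^{-1}g_j\in Iz_jI,\ g_{l+1}I=b\sigma(g_0)I\}.\]

Let $G=\Res_{F'/F}H$, where $F'/F$ is unramified of degree $f$ and $H$ is the inner form of $\GL_n$ with Frobenius $\Ad(\tau^r)\circ\sigma^f$, for some $0\leq r<n$. Then $H$ is the multiplicative group of a division algebra if and only if $\gcd(r,n)=1$. To $x=(x_1,\dotsc,x_f)\in\tW_n^f$ we attach the word $\w=x_f\dotsm x_1\tau^r$, using a reduced word for each $x_j$. The norm map and right multiplication by $\tau^r$ identify $B(G)$ with $B(\GL_n)$, and $X_x(b)$ with $X_\w(b)$ formed over $F'$. The polygon of $[b]\in B(G)$ always means that of its image in $B(\GL_n)$. Every word arises in this way, with $r=0$ and one letter in each factor. Hence general results on the varieties $X_x(b)$ apply to words.

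A \emph{move} on a word is a cyclic shift $\mathbf us\leftrightarrow s\mathbf u$, a commutation of two letters, or, for $n\geq3$, a braid move $s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}$.

\begin{proposition}\label{prop:red}
\begin{enumerate}[(a)]
\item A word which is not minimal can be changed by moves into one with a factor $ss$.
\item There are class polynomials $F_{\w,\cO}\in\Z[q]$, invariant under moves and under conjugation by $\tau$, with
\[F_{\mathbf uss\mathbf u',\cO}=(q-1)F_{\mathbf us\mathbf u',\cO}+qF_{\mathbf u\mathbf u',\cO}.\]
For minimal $\w$, the polynomial is $1$ if the product of $\w$ lies in $\cO$, and $0$ otherwise.
\item Each $F_{\w,\cO}$ is uniquely a sum of terms $(q-1)^aq^c$ with $a+2c=\ell(\w)-\ell(\cO)$. The variety $X_\w(b)$ is a disjoint union of locally closed pieces, one for each such term and each $\cO$ with polygon $[b]$. Up to universal homeomorphisms, the piece is an iterated fibration with $a$ fibres $\mathbb G_m$ and $c$ fibres $\mathbb A^1$ over a disjoint union of classical Deligne-Lusztig varieties of dimension $\ell(\cO)-\langle\nu(b),2\rho\rangle$. The group $J_b(F)$ stabilizes each piece and is transitive on its irreducible components.
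\item The largest class $[b_\w]$ with $X_\w(b_\w)\neq\emptyset$ is the largest Newton polygon of a subword of $\w$, and $\dim X_\w(b_\w)=\ell(\w)-\langle\nu(b_\w),2\rho\rangle$.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are the theorems of He-Nie on minimal length elements and on the cocenter \cite{HN14}, together with Tits' solution of the word problem. Part (c) is the Deligne-Lusztig reduction, see \cite[Corollary~2.5.3]{GH10}, \cite[Theorems~4.8 and 6.1]{He14} and \cite[Section~3]{HNY}. Part (d) is \cite[Corollary~5.6]{Vi} and \cite[Theorem~2.23]{He16b}.

\section{The modular symmetry}\label{sec:sym}

\subsection{Periodic heaps}

We encode a word by a doubly periodic version of its heap in the sense of Viennot \cite{Vn}.

\begin{definition}
Let $0\neq v\in\Z^2$. A \emph{heap of class $v$} is a set $H$ with a free $\Z^2$-action with finitely many orbits, together with the following data.
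\begin{enumerate}[(a)]
\item A \emph{column} map $p:H\to\Z$ with $p(h+\lambda)=p(h)+\det(v,\lambda)$.
\item For each pair of \emph{neighbours}, meaning $h\neq h'$ with $|p(h)-p(h')|\leq1$, one of the relations $h\prec h'$ or $h'\prec h$, chosen $\Z^2$-invariantly.
\end{enumerate}
If $v=(n,k)$ with $n>0$, a \emph{clock} is a map $t:H\to\mathbb R$ such that $t(h+(m,c))=t(h)+m$, and $t(h)<t(h')$ whenever $h\prec h'$.
\end{definition}

The heap $H(\w)$ of $\w=\tau^ks_{i_l}\dotsm s_{i_1}$ is $\{1,\dotsc,l\}\times\Z^2$, with $p(j,m,c)=i_j+cn-mk$. Neighbours are ordered by the clock $t(j,m,c)=m+j/(l+1)$. Cyclic shifts and commutations do not change its isomorphism class. Conjugation by $\tau$ adds a constant to $p$.

Conversely, let $H$ have a clock. The clocks form an open convex subset of $\mathbb R^l$, where $l$ is the number of orbits. For a generic clock, list representatives of the orbits with time in $(0,1)$ by increasing time. Their columns $i_1,\dotsc,i_l$ define a word with heap $H$. Along a generic path of clocks, this word changes by a cyclic shift when a time passes an integer, and by a commutation when two times are exchanged. Thus
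\begin{equation}\label{eq:clocks}
\text{words with isomorphic heaps differ by cyclic shifts and commutations.}
\end{equation}

Still assuming that a clock exists, we call $p^{-1}\{j-1,j\}$ the $j$-th \emph{line}. It is empty or ordered like $\Z$, and each element lies on two lines. A \emph{strand} runs along a line and changes to the other line at each element it meets. So each element is a crossing of two strands. If $x$ is the product of $\w$, then the strand of $H(\w)$ on line $i$ at time $0$ is on line $x^m(i)-mk$ at time $m$.

The stabilizer of a strand in $\Z^2$ is therefore infinite cyclic. We call its generator that moves the strand forward the vector of the strand. For an empty line, we take the generator that is a positive multiple of $v$. The vectors of the $\Z^2$-orbits of strands are the vectors of the cycles of $x$. In particular, the conjugacy class of $x$ can be read from the heap without choosing a clock.

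\subsection{Invariance of class polynomials}

For $g\in\GL_2(\Z)$, let $gH$ be the same ordered set as $H$, with $\lambda$ acting as $g^{-1}\lambda$ did before, and with column map $\det(g)p$. This is a heap of class $gv$. We say that $\w'$ is a \emph{$g$-transform} of $\w$ if $H(\w')\cong gH(\w)$.

\begin{theorem}\label{thm:inv}
Let $\w'$ be a $g$-transform of $\w$. Then $F_{\w',g\cO}=F_{\w,\cO}$ for every multiset $\cO$ of vectors, where the class polynomial is zero for a multiset that is not a conjugacy class. If this polynomial is non-zero, then $\ell(g\cO)=\ell(\cO)$.
\end{theorem}

\begin{proof}
We use induction on $l=\ell(\w)=\ell(\w')$. By the description of strands, $g$ maps the class of the product of $\w$ to that of $\w'$. This proves the theorem if both words are minimal. By symmetry, we may now assume that $\w$ is not minimal. A sequence of moves turns it into a word with a factor $ss$, and we show that $\w'$ can follow this sequence. Cyclic shifts and commutations do not change $H=H(\w)$.

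Consider a factor $s_is_i$, or a factor $s_is_{i\pm1}s_i$ with $n\geq3$. It gives a subset $Z=\{h_1\prec h_3\}$, respectively $Z=\{h_1\prec h_2\prec h_3\}$, of $H$. Its elements lie in distinct orbits, we have $p(h_1)=p(h_3)$, and
\begin{equation}\label{eq:cell}
\text{each neighbour $h\notin Z$ of $h_1$ satisfies $h\prec h_1$ or $h_3\prec h$.}
\end{equation}
Let $t'$ be a clock for $gH$. Choose $t_0$ strictly between $t'(h_1)$ and $t'(h_3)$, with $t_0=t'(h_2)$ in the second case. Let $t^*$ be the equivariant function on $gH$ which equals $t_0$ on $Z$ and $t'$ on the remaining orbits.

Suppose that $h\prec h'$ do not lie in one translate of $Z$. If $h$ is a translate of $h_1$, replace it by the corresponding translate of $h_3$. If $h'$ is a translate of $h_3$, replace it by the corresponding translate of $h_1$. This does not change the values of $t^*$, and it preserves $h\prec h'$ by \eqref{eq:cell}. Now
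\[t^*(h)\leq t'(h)<t'(h')\leq t^*(h').\]
So a small perturbation of $t^*$ is a clock for $gH$ in which the elements of $Z$ are consecutive letters. By \eqref{eq:clocks}, we may assume that $\w'$ is the resulting word.

Suppose that $Z$ has three elements. Then the rank of $\w'$ is at least $3$: in rank $2$, one of the elements $h_2\pm(0,1)$ of $gH$ would violate \eqref{eq:cell}. We can thus apply the braid move to both words. On either side, it exchanges the two columns occupied by each translate of $Z$ and keeps $h_1\prec h_2\prec h_3$. Each translate of $Z$ keeps, as a block, its order relative to the neighbouring elements and blocks. This description does not involve a clock. Hence the new words are again $g$-transforms.

We eventually reach a set $Z$ with two elements, which is a factor $ss$ of both words. Deleting one or both of these orbits gives pairs of shorter $g$-transforms. We conclude by Proposition~\ref{prop:red}(b) and induction.
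\end{proof}

\begin{proposition}\label{prop:exist}
If $g[b_\w]$ is defined, then $\w$ has a $g$-transform.
\end{proposition}

\begin{proof}
Let $\xi(\lambda)$ be the first coordinate of $g\lambda$. By assumption $\xi$ is positive on the edge vectors of $[b_\w]$, and hence on their sum $v$. We must find a clock for $gH(\w)$.

Join each element of each line to its successor. Modulo $\Z^2$ this gives a finite directed graph, and a directed cycle in it lifts to a path from some $h$ to some $h+\lambda$. A clock is a solution of a finite system of strict difference inequalities, one for each edge. Such a system is solvable if $\xi(\lambda)>0$ for every simple directed cycle.

Given a simple cycle, delete from $\w$ the letters at which the cycle stays on its line. The lift of the cycle becomes a strand of this subword. The vector $\lambda$ stabilizes this strand and has positive first coordinate, so it is a positive multiple of the vector of the strand. By Proposition~\ref{prop:red}(d), its slope lies between the extreme slopes of $[b_\w]$. Thus $\xi(\lambda)>0$.
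\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take for $x'$ a $g$-transform of the word of $x$. The polygon $\Delta(gb)$ equals $g\Delta(b)$ if $\det g=1$, and $gv-g\Delta(b)$ otherwise. Hence $g$ preserves the partial order, the lengths of intervals and $\langle\nu(b),2\rho\rangle$. All claims now follow from Theorem~\ref{thm:inv} and Proposition~\ref{prop:red}(c).
\end{proof}

\section{The Length 1 Bruhat Cover property}

A class $[b]$ satisfies (L1BC) if $\length([b_y],[b])\leq1$ for every Bruhat cover $y\lessdot x$ with $[b_x]=[b]$. By \cite[Lemma~4.4]{SV}, it suffices to test straight $x$ and $y=sx$ with $s$ simple. The class satisfies (CL1BC) if all $[b']\leq[b]$ satisfy (L1BC). These properties are compatible with Weil restriction \cite[Lemma~4.6]{SV} and with multiplication by $\tau^r$, so they only depend on the polygon. In this section we therefore take $G=\GL_n$.

\subsection{Straight elements}

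An element $x$ is straight if and only if no two strands in the heap of a reduced word cross twice. In that case, strands of equal slope never cross, since they have a common period. Strands of different slopes cross once, and the one of larger slope overtakes the other.

Let $x$ be straight, and let $(N_a,k_a)$ for $0\leq a\leq e$ be the endpoints and vertices of its polygon, from left to right. We give $i\in\Z$ the \emph{colour} $a$ if its cycle has the slope of the $a$-th edge. Let $A_a$ be the set of integers of colour $\leq a$. In every inversion $i<j$ of $x$, the colour of $i$ is smaller than that of $j$.

For any $y\in\tW_n$, let $B\subseteq\Z$ be a union of cycles of $y$ whose vectors have sum $(N,k)$. Then
\begin{equation}\label{eq:flux}
\#\{i\in B\mid i<j,\ y(i)\geq j'\}-\#\{i\in B\mid i\geq j,\ y(i)<j'\}=k-\#(B\cap[j,j')),
\end{equation}
where the last count is negative for $j'<j$. So the right-hand side is a lower bound for $U_y(j,j')$. An integer with $i<j$, $y(i)\geq j'$ and one with $i\geq j$, $y(i)<j'$ always form an inversion. For $y=x$, some $A_a$ therefore contains all integers of the first kind and none of the second. Hence
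\begin{equation}\label{eq:U}
U_x(j,j')=\max_{0\leq a\leq e}\bigl(k_a-\#(A_a\cap[j,j'))\bigr).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $x$ be straight of class $[b]$ with $x(0)>x(1)$. Let $\alpha<\beta$ be the colours of $0$ and $1$, and put $y=xs_0$. Then $\length([b_y],[b])\geq\beta-\alpha$. If $\beta-\alpha\geq2$, then $s_0x$ is not Newton regular.
\end{lemma}

\begin{proof}
Let $\alpha\leq a<\beta$. We show that $(N_a,k_a)\notin\Delta(b_y)$. Choose $c/m$ strictly between the two slopes at this vertex, with $m$ so large that $x^m(0)\geq1+nc>x^m(1)$. By \eqref{eq:U} for $x^m$, we have $U_{x^m}(1,1+nc)=mk_a-cN_a$. Therefore
\[U_{x^ms_0}(1,1+nc)=mk_a-cN_a-1.\]
Let $y'\leq y$. The product $x^{m-1}y=x^ms_0$ is length additive, so $(y')^m\leq x^ms_0$. By \eqref{eq:flux}, every vertex or endpoint $(N,k)$ of the polygon of $y'$ satisfies $mk-cN\leq mk_a-cN_a-1$. Together with Proposition~\ref{prop:red}(d), this proves the first claim.

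Since $\alpha<\beta$, we have $x^{-1}(0)<x^{-1}(1)$. So $z=s_0x=s_0ys_0$ has length $\ell(y)+2$, and $F_{z,\cO}=(q-1)F_{x,\cO}+qF_{y,\cO}$. It follows that $[b_z]=[b]$ and
\[\dim X_z(b_y)\geq1+\dim X_y(b_y)=\ell(z)-\langle\nu(b_y),2\rho\rangle-1.\]
This violates the dimension formula if $\length([b_y],[b])\geq2$.
\end{proof}

\begin{lemma}\label{lem:homog}
Let $H$ be the heap of a reduced word for a straight element with exactly two slopes. The equivariant order automorphisms of $H$ which change $p$ by a constant act transitively on $H$.
\end{lemma}

\begin{proof}
Number the strands of each of the two slopes by $\Z$, in increasing order of position. This identifies $H$ with $\Z^2$, where $(i,j)$ is the crossing of the $i$-th strand of larger slope with the $j$-th strand of smaller slope. A strand of larger slope moves up one line at each crossing, and a strand of smaller slope moves down one line. Hence $p(i,j)-i-j$ is constant, and the order is generated by $(i,j)\prec(i,j+1)$ and $(i,j)\prec(i-1,j)$. The given $\Z^2$-action preserves the order within each family of strands, so it is by translations of $(i,j)$. All translations of $(i,j)$ are thus automorphisms of the required kind.
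\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:L1BC}
A class $[b]$ satisfies (L1BC) if and only if it has at most two distinct slopes. It satisfies (CL1BC) if and only if the classes $[b']\leq[b]$ are totally ordered.
\end{theorem}

\begin{proof}
Let $x$ be straight of class $[b]$. If there is one slope, then $\ell(x)=0$ and there is nothing to check.

Suppose that there are at least three slopes. Choose a letter of a reduced word at which strands of the first and the last colour cross. After cyclic shifts and conjugation by a power of $\tau$, this letter is the rightmost one and equals $s_0$. Then (L1BC) fails by Lemma~\ref{lem:gap}.

Suppose that there are two slopes. By Lemma~\ref{lem:homog} and \eqref{eq:clocks}, all words obtained from a reduced word of $x$ by deleting one letter have the same generic class $[b'']$. They have fewer than $\langle\nu(b),2\rho\rangle$ letters, so $[b'']<[b]$. Let $\Delta(b')$ be the convex hull of the lattice points of $\Delta(b)$ other than its vertex. Then $\length([b'],[b])=1$, and $[b']\leq[b'']$ by \eqref{eq:below}. Hence $[b'']=[b']$, which proves (L1BC).

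A polygon with two vertices contains two incomparable triangles. Conversely, the convex hull of two incomparable triangles has two vertices. This gives the second statement.
\end{proof}

\begin{proposition}\label{prop:list}
A class $[b]$ satisfies (CL1BC) if and only if it is basic, or an integral affine transformation maps its endpoints to $(0,0)$ and $(\gamma,0)$ and maps $\Delta(b)$ to the triangle with an apex $Q$ from the following table. Here $h\geq1$ is arbitrary.
\begin{center}\begin{tabular}{ll}
$\gamma$&Apex $Q$\\\hline
arbitrary&$(0,1)$\\
$2$&$(1,h)$\\
$1$&$(0,h)$,\quad$(-1,h)$,\quad$(-h,2h+1)$,\quad$(-2,7)$
\end{tabular}\end{center}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:L1BC}, we may assume that $\Delta(b)$ is a triangle with base from $O=(0,0)$ to $E=(\gamma,0)$ and apex $(a,h)$, where $h\geq1$. The case $h=1$ is the first row, so let $h\geq2$. Total ordering allows only one lattice point at height $1$. The section at this height is $[a/h,\gamma+(a-\gamma)/h]$. It contains at least $\lfloor\gamma-(\gamma-1)/h\rfloor$ integers, which excludes $\gamma\geq3$. For $\gamma=2$ we may assume that the only integer is $1$. This forces $a=1$, and the resulting triangles are totally ordered.

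Let $\gamma=1$. The condition says that the triangle is built from the one with apex $(0,1)$ in steps, each of which adds the new apex as the only new lattice point. Let $u,u'$ be the primitive vectors in the directions $Q-O$ and $Q-E$, and let $\delta=|\det(u,u')|$. A new apex has the form $Q'=Q+(\alpha u+\beta u')/\delta$, where $\alpha,\beta\geq0$ are its lattice distances from the lines $EQ$ and $OQ$. By Pick's formula, $Q'$ is the only new lattice point if and only if $\alpha,\beta\leq1$. So the successors of $Q$ are $Q+u$, $Q+u'$ and $Q+u+u'$ if $\delta=1$. If $\delta>1$, the only candidate is $Q+(u+u')/\delta$.

The successors of $(0,h)$ are thus $(0,h+1)$, $(-1,2h)$ and $(-1,2h+1)$. The apex $(-1,2)$ is equivalent to $(0,2)$. For $h\geq2$, the apex $(-1,2h)$ has a successor only if $h=2$, namely $(-2,7)$. The apex $(-h,2h+1)$ has the unique successor $(-h-1,2h+3)$. Finally, $(-2,7)$ and $(-1,2h+1)$ with $h\geq2$ have no successor.
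\end{proof}

\section{Newton regular Kottwitz-Rapoport strata}\label{sec:class}

In this section we prove Theorem~\ref{thmA}. Let $(\mu_1,\dotsc,\mu_n)$ be the sum of the $f$ components of $\mu$. The \emph{Hodge polygon} is the piecewise linear function with
\[P(N)=\mu_1+\dots+\mu_N+Nr/n\qquad(0\leq N\leq n).\]
Then $B(G,\mu)$ consists of the polygons on or below $P$ with the same endpoints. The indecomposable ones are those strictly below $P$ on $(0,n)$. They form the set of classes $\leq[\bind]$. Hence (ii), (iii) and (iv) are equivalent by Theorem~\ref{thm:L1BC} and Proposition~\ref{prop:list}.

\subsection{Sufficiency}

Assume (ii) and let $x\in\Adm(\mu)$. If $[b_x]$ is indecomposable, it satisfies (CL1BC). Then $x$ is Newton regular by \cite[Lemma~4.7]{SV}.

Otherwise we use the Hodge-Newton decomposition, as in the proof of \cite[Theorem~B]{SV}. Cut $P$ at the vertices of $[b_x]$ that lie on it. By \cite[Theorems~4.11 and 4.17]{GHN19}, the element $x$ is admissible for a corresponding Levi subgroup $M$, and its ADLVs for $G$ and for $M$ agree. All classes of $B(G)_x$ pass through the cut points, so intervals between them are the same for $G$ and $M$. It thus suffices to treat the factors of $M$. These are groups of the same kind as $G$, whose Hodge polygons are the pieces of $P$. In each factor, the cocharacter is central or the generic class is indecomposable.

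Each factor inherits (ii). Indeed, suppose that an indecomposable polygon for a piece of $P$ has two vertices. Together with the endpoints of $P$, they span an indecomposable polygon for $G$ with three slopes. This is excluded by Theorem~\ref{thm:L1BC}.

\subsection{Necessity}

By the additivity of admissible sets \cite[Theorem~5.1]{He16a} and the deletion property, every element of $\Adm(\mu_1,\dotsc,\mu_n)$ is a length additive product of admissible elements for the $f$ components. So we may assume $f=1$. We have to place an element $s_0x$ as in Lemma~\ref{lem:gap} inside $\Adm(\mu)\tau^r$.

\begin{lemma}\label{lem:window}
Let $x$ be straight of indecomposable class, with $x(0)>x(1)$. Assume that for $0<a<e$ and all $j$,
\begin{equation}\label{eq:window}
\#(A_a\cap[j-r,j))\geq\lceil N_ar/n\rceil-1,\quad\text{with strict inequality if }j\equiv1\bmod n.
\end{equation}
Then $s_0x\in\Adm(\mu)\tau^r$.
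\end{lemma}

\begin{proof}
In every inversion of $z=s_0x$, the first integer again has the smaller colour. Thus the proof of \eqref{eq:U} applies to $z$. The only change is that the $a$-th term increases by $1$ if $j'\equiv1$ and $\alpha\leq a<\beta$, with $\alpha,\beta$ the colours of $0,1$. Indecomposability gives $k_a\leq\mu_1+\dots+\mu_{N_a}+\lceil N_ar/n\rceil-1$ for $0<a<e$. By \eqref{eq:window}, we obtain
\[U_z(j-r,j+n\theta)\leq\max_{0\leq a\leq e}(\mu_1+\dots+\mu_{N_a}-N_a\theta).\]
This is \eqref{eq:adm} for $z\tau^{-r}$.
\end{proof}

For $r=0$, condition \eqref{eq:window} always holds. For $r>0$ we need an explicit element. Its construction is related to that of the maximal acceptable class by He-Nie \cite{HN18}. We call the automorphism $x\mapsto(i\mapsto-x(-i))$ of $\tW_n$ the \emph{reversal}. It is the transform by $\mathrm{diag}(1,-1)$, and it maps $\Adm(\mu)\tau^r$ to the analogous set with Hodge polygon $N\mapsto P(n-N)-P(n)$.

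\begin{proposition}\label{prop:constr}
Let $0<r<n$, and suppose that $[b]=[\bind]$ has $V\geq1$ vertices. Possibly after reversal, there is a straight $x$ of class $[b]$ with $x(0)>x(1)$ which satisfies \eqref{eq:window}, and for which the colours of $0$ and $1$ differ by at least $\min(2,V)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Notation.} We refer to vertices and edges by their abscissae. Fix a vertex $d$ of $P$ and a sufficiently small $\zeta>0$. Put
\[\eta(N)=\zeta\min\Bigl(\frac Nd,\frac{n-N}{n-d}\Bigr),\quad C=P-\eta,\quad k(N)=\lfloor C(N)\rfloor,\quad\delta(N)=C(N)-k(N).\]
For $0<N<n$, the number $k(N)$ is the largest integer smaller than $P(N)$, and $\delta(N)\geq1/n-\zeta$. Also $\delta(0)=\delta(n)=0$. So $[b]$ is the upper convex hull of the points $(N,k(N))$. The function $C$ is concave with the same vertices as $P$. On each edge of $P$, the function $\eta$ is strictly monotone, so $\delta$ is injective there.

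For $0\leq N<n$ put $\theta_N=\mu_{N+1}$ and $\kappa_N=k(N+1)-k(N)$. Then $\kappa_N\in\{\theta_N,\theta_N+1\}$. Let $0=M_0<M_1<\dotsb$ be the abscissae of all lattice points on the polygon $[b]$. At a vertex of $P$, each earlier $\kappa_N$ is at least each later one. Hence the vertices of $P$ occur among the $M_u$. We claim:

\begin{quote}
$(*)$ Let $M$ and $[M_{u-1},M_u]$ lie on one edge of $P$, with $\delta(M)$ strictly between $\delta(M_{u-1})$ and $\delta(M_u)$. Then $M>M_u$ if $\delta(M_{u-1})>\delta(M_u)$, and $M<M_{u-1}$ otherwise.
\end{quote}

Indeed, $C$ is affine on this edge. If $M_{u-1}<M<M_u$, then $(M,k(M))$ and its mirror image in the midpoint of the $u$-th segment of $[b]$ both lie below $C$, hence on or below that segment. Both then lie on the segment, which has no interior lattice point. The other position of $M$ is excluded because $(M,k(M))$ lies on or below the line through the segment.

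Order $0,\dotsc,n-1$ by increasing $\delta$, breaking ties arbitrarily. Let $i_N\in\{0,\dotsc,n-1\}$ be the position of $N$, and put $i_n=i_0=0$. Define $N^*$ by $i_{N^*}=1$.

\emph{Step 2: The reversal.} Reversal replaces $\delta(N)$ by $\delta(n-N)$ and $N^*$ by $n-N^*$. We may assume that
\begin{equation}\label{eq:orient}
\theta_{N^*}<\theta_0,\text{ and $[b]$ has at least $\min(2,V)$ vertices $\leq N^*$.}
\end{equation}
To see this, suppose first that $\theta_{N^*}=\theta_0$. A vertex $M<N^*$ of $[b]$ would satisfy $\delta(M)/M<\delta(N^*)/N^*$, contradicting the minimality of $\delta(N^*)$. So \eqref{eq:orient} holds after reversal. Symmetrically, if the first condition fails after reversal, then \eqref{eq:orient} holds without reversal.

In the remaining case, it suffices to show that $N^*$ is not strictly between two consecutive vertices $M,M'$ of $[b]$. On $[M,M']$, the difference between $C$ and the polygon $[b]$ is concave. It would be at least $\delta(N^*)$ at both ends and at most $\delta(N^*)$ at $N^*$, hence constant. This contradicts the injectivity of $\delta$ on the edges of $P$.

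\emph{Step 3: The straight element.} Call $N$ \emph{final} if $N+1=M_u$ for some $u$. Put $\pi(N)=M_{u-1}$ in this case, and $\pi(N)=N+1$ otherwise. Define $x\in\tW_n$ by
\[x(i_N)=i_{\pi(N)}+n\kappa_N.\]
The vector of its $u$-th cycle is the $u$-th segment of $[b]$. Let $N\neq N'$ belong to the cycles $u\leq u'$, so that $\theta_{N'}\leq\theta_N$. We show that
\begin{equation}\label{eq:noover}
i_{N'}+nm<i_N\quad\text{implies}\quad x(i_{N'})+nm<x(i_N).
\end{equation}
Then no two strands cross twice, so $x$ is straight.

Suppose that $\theta_{N'}=\theta_N$. Then $\delta(N')+m<\delta(N)$. Adding the slope of $C$ gives $\kappa_{N'}+\delta(N'+1)+m<\kappa_N+\delta(N+1)$. We are done unless $\kappa_{N'}+m=\kappa_N$. In that case $\delta(N'+1)<\delta(N+1)$, and we need $\delta(\pi(N'))<\delta(\pi(N))$. This is clear if neither index is final.
\begin{itemize}
\item If only $N'$ is final, a failure means $\delta(M_{u'})<\delta(N+1)<\delta(M_{u'-1})$. Then $N+1>M_{u'}$ by $(*)$, contradicting $u\leq u'$.
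\item If only $N$ is final, a failure means $\delta(M_{u-1})<\delta(N'+1)<\delta(M_u)$. Then $N'+1<M_{u-1}$ by $(*)$, again a contradiction.
\item If both are final, then $u<u'$ and $\delta(M_{u'})<\delta(M_u)$. As $\delta$ is convex on the points $M_j$ of an edge of $P$, we get $\delta(M_{u'-1})\leq\delta(M_u)<\delta(M_{u-1})$.
\end{itemize}

Suppose that $\theta_{N'}<\theta_N$. As $m\leq0$, we are done unless $m=0$ and $\kappa_{N'}=\theta_{N'}+1=\theta_N=\kappa_N$. Then
\[\delta(N+1)-\delta(N'+1)=1+\delta(N)-\delta(N')+O(\zeta),\qquad\delta(N)\geq\delta(N').\]
This forces $N'=n-1$, $P(N+1)\in\Z$ and $\eta(N)\leq\eta(n-1)$. Hence $N<d$, and $[N,N+1]$ lies on the edge of $P$ ending at $d$. Note that $(*)$, applied to the last segment, always gives
\begin{equation}\label{eq:last}
\delta(\pi(n-1))\leq\delta(n-1)=1-r/n+O(\zeta).
\end{equation}

If $N+1<d$, then $\delta(\pi(N))=1+O(\zeta)$. This is clear if $N$ is not final. If $N$ is final, the convex function $P-k\leq1$ on the points $M_j$ of this edge takes the value $1$ at the interior point $N+1$, so it is constant. In both cases \eqref{eq:noover} follows from \eqref{eq:last}.

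If $N+1=d$, then $dr/n\in\Z$, so $d\geq2$ and $n-d\geq2$. Now $(d-1)/d\leq1/(n-d)$ forces $n=4$ and $d=r=2$. Here $\kappa_0\geq\kappa_1=\kappa_2=\kappa_3$. So $\pi$ is the identity, and \eqref{eq:noover} is clear.

\emph{Step 4: We have $x(0)>x(1)$.} By \eqref{eq:orient}, $\kappa_{N^*}\leq\theta_{N^*}+1\leq\theta_0\leq\kappa_0$. We are done unless equality holds throughout. In that case $\delta(N^*+1)<\delta(N^*)$, so $N^*=n-1$. By \eqref{eq:last} and the minimality of $\delta(N^*)$, we get $\pi(N^*)=N^*$. The last slope of $[b]$ is then $\kappa_0$. Since $[b]$ is not basic, $\pi(0)\neq0$. Thus $i_{\pi(0)}\geq2$ and $x(0)>x(1)$. The claim on the colours of $0=i_0$ and $1=i_{N^*}$ follows from \eqref{eq:orient}.

\emph{Step 5: Proof of \eqref{eq:window}.} We have $A_a=\{i_N\mid N<N_a\}+n\Z$. Define $y\in\tW_n$ by $y(i_N)=i_{N+1}+n(\kappa_N-\theta_N)$. It has degree $r$. It describes the motion of the points of $\delta(N)+\Z$ by $r/n+\eta(N)-\eta(N+1)$. This amount is positive and weakly increasing in $N$, and it differs for two indices with the same value of $\delta$. Hence $y(i)>i$ for all $i$, and $y(i)<y(i')$ whenever $i<i'$, $i\in A_a$ and $i'\notin A_a$.

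Let $T_j=\{i\mid i<j\leq y(i)\}$, a set with $r$ elements. The increasing sequence $0,y(0),\dotsc,y^{N_a-1}(0)$ represents $A_a$ modulo $n$, and
\[y^{N_a}(0)=i_{N_a}+n(\lceil N_ar/n\rceil-1),\qquad i_{N_a}\geq1.\]
So $\#(A_a\cap T_j)$ is the number of integers congruent to $j$ in $(0,y^{N_a}(0)]$. This number satisfies the bounds in \eqref{eq:window}.

It remains to see that $\#(A_a\cap T_j)\leq\#(A_a\cap[j-r,j))$. This is clear unless some $i\in A_a\cap T_j$ is smaller than $j-r$. In that case, every element of $[j-r,j)\setminus A_a$ lies in $T_j$. The inequality follows because both $T_j$ and $[j-r,j)$ contain $r$ integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
It remains to prove that (i) implies (ii). Suppose that some indecomposable $[b']$ has at least three slopes. If $r=0$, take the straight $x$ of class $[b']$ from the proof of Theorem~\ref{thm:L1BC}. Then $s_0x$ is admissible by Lemma~\ref{lem:window} and is not Newton regular by Lemma~\ref{lem:gap}.

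If $r>0$, take $x$ from Proposition~\ref{prop:constr}. The reversal is harmless, since transforms preserve the failure of the dimension formula. We have $s_0x\in\Adm(\mu)\tau^r$, so we are done if $V\geq2$.

Let $V=1$, and fix a reduced word for $x$ ending in $s_0$. By \eqref{eq:below}, it has a subword which is reduced and straight of class $[b']$. Choose a letter of this subword at which its first and last colours cross. By Lemma~\ref{lem:homog}, we can move the subword inside the heap of $x$ so that this letter becomes the final $s_0$. We obtain a straight $x'\leq x$ of class $[b']$ with $x'(0)>x'(1)$, for which the colours of $0$ and $1$ differ by at least $2$. Then $s_0x'\leq s_0x$ lies in $\Adm(\mu)\tau^r$ and is not Newton regular.
\end{proof}

\begin{example}
\begin{enumerate}[(a)]
\item The pair $(\GL_n,\omega_d^\vee)$ has depth $\geq2$ if and only if $(d,n-d)$ is componentwise at least $(3,6)$, $(4,4)$ or $(6,3)$. For these three pairs there are classes with slopes $\frac12,\frac13,\frac14$, with slopes $\frac23,\frac12,\frac13$, and with slopes $\frac34,\frac23,\frac12$, respectively. After adding slopes $0$ and $1$, their two vertices remain strictly below $P$. So (iii) fails in depth $\geq2$, while it holds in depth $<2$ by \cite[Remark~2.8]{SV}.
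\item The conditions hold for all $\mu$ if $n=2$, and for $(\GL_3,5\omega_1^\vee)$, which has depth $10/3$. For $\mu=\omega_1^\vee$ they hold for all $n$ if $r=1$ or $r=n-2$, and they fail for $(n,r)=(9,2)$.
\end{enumerate}
\end{example}

\section{Duality of depth and rank}

\subsection{Diagrams}

For a proper subset $A\subset\Z/n$, let $y_A\in\tW_n$ fix the integers in $A$ and send every other integer to the next larger one outside $A$. It has the word $\tau\prod_{i\in A}s_{i-1}$, where $s_i$ stands to the left of $s_{i-1}$ whenever both occur.

A \emph{diagram} is a subset $S\subseteq\Z/n\times\Z/d$, with rows $S^j=\{i\mid(i,j)\in S\}$. If no row is full, put $\w(S)=y_{S^d}\dotsm y_{S^1}$. Let $S^t$ be the transposed diagram, and let $\iota\in\GL_2(\Z)$ exchange the two coordinates.

\begin{lemma}\label{lem:grid}
If $S$ has no full row and no full column, then $\w(S^t)$ is an $\iota$-transform of $\w(S)$, and all classes with $X_{\w(S)}(b)\neq\emptyset$ have positive slopes. If $S$ has no full row but has a full column, then all these classes have a slope $0$.
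\end{lemma}

\begin{proof}
After moving $\tau$ to the left, the point $(i,j)\in S$ with $1\leq j\leq d$ gives the letter $s_{i-j}$. So $H(\w(S))$ is the preimage of $S$ in $\Z^2$, with $p(i,j)=i-j$, and $(m,c)$ acts by adding $(cn,md)$. Two neighbours are comparable in the product order of $\Z^2$, and $\prec$ is this order. Transposition changes the sign of $p$ and exchanges $m$ with $c$. This gives the transform, and the positivity of the slopes follows from Theorem~\ref{thm:inv}.

If the $i$-th column is full, then all elements of $Iy_{S^j}I$ preserve $L_i$ and $L_{i+1}$ and are bijective on $L_i/L_{i+1}$. The Frobenius then preserves a lattice and is not topologically nilpotent, so it has a slope $0$.
\end{proof}

The next lemma is a form of the known description of affine permutations by their codes, compare \cite{ER,De}.

\begin{lemma}\label{lem:code}
The products of the words $\w(S)$ give a bijection onto $\Adm(d\omega_1^\vee)$ from the set of diagrams
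\[S=\{(i,j)\mid d-a_i<j\leq d\},\qquad 0\leq a_i\leq d,\quad\min_ia_i=0.\]
These words are reduced. The product $x$ satisfies $s_ix>x$ if and only if $a_i\leq a_{i+1}$.
\end{lemma}

\begin{proof}
The \emph{code} $a_i(x)=\#\{j>i\mid x^{-1}(j)<x^{-1}(i)\}$ is a bijection from the elements of degree $d$ onto the vectors in $\mathbb N^{\Z/n}$ with minimum $0$ \cite[Theorem~8.3.9]{BB}. We have $s_ix>x$ if and only if $a_i(x)\leq a_{i+1}(x)$. If $x\in\Adm(d\omega_1^\vee)$, then $x^{-1}(i)\leq i$, and exactly $d$ integers $j>i$ satisfy $x^{-1}(j)\leq i$. Thus $a_i(x)\leq d$.

It remains to show that the product $x$ of $\w(S)$ has code $(a_i)$. Draw pipes running upwards and to the right, with a crossing at each point of $S$ and a pair of elbows at all other points. The pipe entering column $i$ at the bottom leaves column $x(i)$ at the top. The pipe leaving column $i$ passes vertically through the $a_i$ crossings of that column, and horizontally through all its other crossings. Hence pipes leaving at $i<j$ cross at most once, and only in column $i$. So $a_i(x)=a_i$, and the word is reduced.
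\end{proof}

\subsection{Parahoric level}

Let $\mathbf n=(n_1,\dotsc,n_t)$ and $\mathbf d=(d_1,\dotsc,d_f)$ be compositions of $n$ and $d$ into positive parts. We attach to $(\mathbf n,\mathbf d)$ the Weil restriction of degree $f$ of $\GL_n$, the cocharacter $\mu=(d_1\omega_1^\vee,\dotsc,d_f\omega_1^\vee)$, and the standard parahoric $K$ with blocks $\mathbf n$ in each factor. Write $X(\mathbf n,\mathbf d,b)$ for $X(\mu,b,K)$.

This variety is the disjoint union of its EKOR strata. They are the images of the $X_x(b)$ for those $x\in\Adm(\mu)$ which are minimal in $W_Kx$, and the map from $X_x(b)$ has finite fibres \cite[Theorems~6.10 and 6.21]{HR}. The map is injective if no non-empty set of simple reflections of $W_K$ is stable under $\Ad(x)\circ\sigma$ \cite[Theorem~4.1.2]{GH15}.

\begin{theorem}\label{thm:dual}
There is a bijection between the EKOR strata without slope $0$ for $(\mathbf n,\mathbf d)$ and those for $(\mathbf d,\mathbf n)$, under which corresponding elements are $\iota$-transforms. For $[b]$ with positive slopes,
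\[\dim X(\mathbf n,\mathbf d,b)=\dim X(\mathbf d,\mathbf n,\iota b).\]
If all $n_i$ equal $1$, the two varieties also have the same number of orbits of top-dimensional irreducible components.
\end{theorem}

\begin{proof}
Stack the diagrams of $x_1,\dotsc,x_f$ from Lemma~\ref{lem:code}. The two compositions cut $\{1,\dotsc,n\}\times\{1,\dotsc,d\}$ into rectangles. The EKOR strata then correspond to the diagrams without a full row whose intersection with each rectangle is closed under moving up and moving right. By Lemma~\ref{lem:grid}, those without slope $0$ are the ones which also have no full column. These conditions are symmetric under transposition. This gives the bijection, and the equality of dimensions follows from Theorem~\ref{thm:inv} and Proposition~\ref{prop:red}(c).

Let all $n_i$ equal $1$. For $(\mathbf n,\mathbf d)$ we have $K=I$. For $(\mathbf d,\mathbf n)$, each component of $x$ has the form $y_A$, which moves exactly one integer past any given boundary between blocks. Two strands of positive slope therefore cannot lie in a common block at all times. So no non-empty set of simple reflections of $W_K$ is stable under $\Ad(x)\circ\sigma$. On both sides, $X_x(b)$ thus maps bijectively to its stratum, and the last claim follows.
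\end{proof}

Taking $\mathbf n=(1,\dotsc,1)$ and $\mathbf d=(d)$ gives Theorem~\ref{thmC}(a).

\subsection{Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thmD}]
After conjugation by a power of $\tau$, the parahoric $K$ has blocks $\mathbf n$ for some composition. Put $\mathbf d=(d)$. The datum attached to $(\mathbf d,\mathbf n)$ has hyperspecial level. Let $c$ be the number of simple summands of the isocrystal $b$, which is also that of $\iota b$. Theorem~\ref{thm:dual} and the hyperspecial dimension formula \cite{Ha} give
\[\dim X(\mu,b,K)=\frac{n(d-1)}2-\langle\nu(b),\rho\rangle-\frac{d-c}2=\frac{d(n-1)}2-\langle\nu(b),\rho\rangle-\frac{n-c}2.\]
This is the asserted value.

Each irreducible component of $K\Adm(\mu)K$ has dimension $\langle\mu,2\rho\rangle$ and generic class $[\varepsilon^\mu]$. By \cite[Theorem~5.6]{SV}, the local dimensions of its Newton stratum for $[b]$ exceed those of $X(\mu,b,K)$ by $\langle\nu(b),2\rho\rangle$. So this stratum has codimension at least
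\[\langle\mu-\nu(b),\rho\rangle+\tfrac12\defect(b)=\length([b],[\varepsilon^\mu])\]
everywhere. By purity \cite[Theorem~5.2 and Remark~5.3(a)]{SV}, each of its components has exactly this codimension. This proves equidimensionality.

For $K=I$, the dual cocharacter is $(\omega_1^\vee,\dotsc,\omega_1^\vee)$. By the Chen-Zhu conjecture, proved in \cite{ZZ,Ni}, the number of orbits on the dual side is the multiplicity of the weight $(\lambda_1,\dotsc,\lambda_d)$ in $(\mathbb C^d)^{\otimes n}$. This is the stated multinomial coefficient, and Theorem~\ref{thm:dual} transfers it to $X(\mu,b,I)$.
\end{proof}

Finally, we prove Theorem~\ref{thmC}(b).

\begin{theorem}\label{thm:univ}
Let $\w$ be a word of class $(d,k)$ with $d\geq2$. There are an integer $n>d$ prime to $d-1$ and an element
\[x\in\Adm(\omega_d^\vee)\cap\Adm(\omega_1^\vee)\tau^{d-1}\subseteq\tW_n\]
with a reduced word that is a transform of $\w$.
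\end{theorem}

\begin{proof}
Choose a large $n\equiv k\bmod d$ prime to $d-1$. The word $\tau^{n-k}\w$ is the transform of $\w$ by the shear $(m,c)\mapsto(m,c+m(n-k)/d)$. Since $y_\emptyset=\tau$ and $y_{\{a\}}=\tau s_{a-1}$, we can write it as $y_{A_n}\dotsm y_{A_1}$ with all $A_j\subset\Z/d$ of size at most $1$. As $n$ is large, we can arrange that the indices of the non-empty $A_j$ are more than $d+1$ apart modulo $n$.

The resulting diagram $S\subset\Z/d\times\Z/n$ has no full row or column. By Lemma~\ref{lem:grid}, the word
\[\w(S^t)=\tau^d\prod_{(i,j)\in S,\ 1\leq i\leq d}s_{j-i}\]
is a transform of $\w$. Its letters are distinct and commute, so it is reduced. Its product $x$ satisfies $d-1\leq x(i)-i\leq d+1$ for all $i$. Hence $x\in\Adm(\omega_d^\vee)$ and $x\tau^{1-d}\in\Adm(\omega_1^\vee)$.
\end{proof}

\end{document}
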